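\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}
  {\par\smallskip\noindent\textit{Proof of the claim.}\ }
  {\hfill$\square$\par\smallskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lup}{L^{\mathrm{up}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\e}{\mathbf{e}}
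\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title[Flag complexes and the Duval--Reiner conjecture]
{Flag Complexes and the Duval--Reiner Conjecture: Majorization in the Top Dimension and Its
Failure Below}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Duval and Reiner conjectured that the spectrum of the up-Laplacian $\Lup_{k-1}(K)$ of a
$k$-dimensional simplicial complex is majorized by the conjugate of its vertex-degree partition.
This is Bai's theorem for $k=1$, and it was recently disproved for every $k\ge2$. We prove that
the conjecture is true for all $k$-dimensional flag complexes, and more generally whenever no
three facets lie on $k+2$ vertices. For these complexes the down-Laplacian is a sum of orthogonal
projections whose ranks are the vertex degrees. We also determine the equality cases at each
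index.

The result is sharp in the clique number. It shows that the $(k+1)$-cliques of a
$K_{k+2}$-free graph satisfy the conjecture, whereas for every $k\ge3$ we construct
$(k+2)$-colourable graphs whose $(k+1)$-cliques violate it by a constant factor.

These violations occur at indices beyond the third largest vertex degree. We prove that the
triangles of a graph never give a violation in that range. For the curl-curl operator of a graph
containing $K_4$, the conjecture remains open at the intermediate indices.
\end{abstract}

\maketitle

\section{Introduction}

The Grone--Merris conjecture~\cite{GroneMerris}, proved by Bai~\cite{Bai}, states that the
Laplacian spectrum of a graph is majorized by its conjugate degree partition. Duval and
Reiner~\cite[Conjecture~1.2]{DuvalReiner} proposed the same statement in every dimension. Let
$K$ be a finite $k$-dimensional simplicial complex, call its $k$-faces \emph{facets}, and let
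$\deg(v)$ be the number of facets through a vertex $v$. Let $s_r(K)$ be the sum of the $r$
largest eigenvalues of $\Lup_{k-1}(K)$. The conjecture reads
\begin{equation}\label{eq:DR}
  s_r(K)\ \le\ D_r(K):=\sum_{v}\min\{\deg(v),r\}\qquad\text{for all }r\ge1 ,
\end{equation}
with equality for all $r$ exactly for shifted families of facets.

Gupta~\cite{Gupta} has proved the equality clause. The inequality itself fails for every
$k\ge2$, by examples of Huang~\cite{Huang} and of Zhang, Song and Fan~\cite{ZhangSongFan},
although it always holds for $r\le4$~\cite{Huang}. It is therefore natural to ask which complexes
do obey a Grone--Merris theorem. The broadest positive result known to us is due to
Lew~\cite[Corollary~1.10]{Lew}, who proved~\eqref{eq:DR} for $(k+1)$-partite complexes. Han, Lu
and Wang~\cite{HanLuWang} studied the case in which the facets are all the triangles of a graph,
so that $\Lup_1$ is its curl-curl operator, and established the first two inequalities.

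This paper treats the complexes that come from graphs. Write $\Cl_k(G)$ for the complex of all
cliques of $G$ with at most $k+1$ vertices. The answer depends on whether $k$ is the top
dimension of the clique complex of $G$.

\smallskip
\noindent\emph{The top dimension.}
We prove (Theorem~\ref{thm:main}) that
\[
  \text{no three facets of $K$ lie on $k+2$ vertices}
  \quad\Longrightarrow\quad
  s_r(K)\le D_r(K)\ \text{ for all }r .
\]
The hypothesis holds for every $k$-dimensional flag complex, and in particular for flag
triangulations of spheres and manifolds. It also holds for Lew's partite complexes and for the
disorientable complexes of~\cite{EidiMukherjee,Gupta}. For $k=2$ we obtain the curl-curl
majorization for all $K_4$-free graphs.

The proof is short. Lew's argument uses the orthogonality of ridge stars that share no facet, and
groups the stars by a colouring. We group them by vertex links instead, sharing each ridge
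equally among the links that contain it. No colouring is then needed, and the down-Laplacian
becomes a sum of orthogonal projections, one of rank $\deg(v)$ for each vertex $v$. The same
decomposition gives all cases of equality at a single index (Theorem~\ref{thm:equality}), which
complements the characterization of simultaneous equality in~\cite{Gupta}.

\smallskip
\noindent\emph{One dimension below the top.}
The seven-vertex counterexample of~\cite{ZhangSongFan} has missing triangles, and we know of no
earlier counterexample consisting of all cliques of a given size in a graph. One might hope
that~\eqref{eq:DR} holds for every $\Cl_k(G)$, as it does for $k=1$. For each $k\ge3$ we
construct arbitrarily large graphs $G$, with clique number and chromatic number $k+2$, such that
\[
  s_r\bigl(\Cl_k(G)\bigr)\ \ge\ \Bigl(1+\frac{10^{-6}}{k+1}\Bigr)D_r\bigl(\Cl_k(G)\bigr)
\]
for some $r$ (Theorem~\ref{thm:counter}). Thus, for $k\ge3$, neither the clique number in our
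theorem nor the number of colours in Lew's theorem can be raised by one. The excess is a fixed
proportion of the number of facets. Its verification comes down to the monotonicity of one
rational function and needs no computer.

\smallskip
\noindent\emph{The triangles of an arbitrary graph.}
Let $a_1\ge a_2\ge\cdots$ be the vertex degrees. The violations above occur at an index
$r\ge a_3$. We show that for every graph $G$
\[
  s_r\bigl(\Cl_2(G)\bigr)\le D_r\bigl(\Cl_2(G)\bigr)\qquad\text{whenever }r\ge a_3
\]
(Theorem~\ref{thm:triangles}). Hence three is the least dimension in which clique complexes fail
in this range. We do not settle the curl-curl problem completely: for graphs containing $K_4$,
the indices $5\le r<a_3$ remain open.

\section{Preliminaries}

Throughout, $K$ is a finite $k$-dimensional simplicial complex with $k\ge1$. Its set of $j$-faces
is $K_j$, its $(k-1)$-faces are called \emph{ridges}, and $m=|K_k|$. The complex is \emph{flag}
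if every clique of its $1$-skeleton is a face.

Orient the faces arbitrarily and let $B_k$ be the boundary matrix, with rows indexed by ridges,
columns indexed by facets, and entries $[\rho:F]\in\{0,\pm1\}$. Put
\[
  \Lup_{k-1}(K)=B_kB_k^{\T},\qquad M(K)=B_k^{\T}B_k .
\]
These matrices have the same nonzero eigenvalues, and both have trace $(k+1)m=\sum_v\deg(v)$.
Eigenvalues are listed in nonincreasing order and padded with zeros where necessary. We write
$\e_i$ for a standard basis vector and $\ones$ for the all-ones vector.

\begin{definition}[Stars and links]
For a ridge $\rho$, let $\St(\rho)$ be the set of facets containing $\rho$, and put
$d(\rho)=|\St(\rho)|$. Let $b_\rho\in\R^{K_k}$ be the row of $B_k$ indexed by $\rho$, written as
a column. It has entries $\pm1$ on $\St(\rho)$ and vanishes elsewhere. For a vertex $v$ put
\[
  \Lk(v)=\{\rho\in K_{k-1}:\ v\notin\rho,\ \rho\cup\{v\}\in K_k\}.
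\]
\end{definition}

Thus $|\Lk(v)|=\deg(v)$, and a ridge $\rho$ belongs to $\Lk(v)$ for exactly $d(\rho)$ vertices
$v$. The stars of two distinct ridges have at most one facet in common, namely the union of the
two ridges.

A \emph{component} of $K$ is a connected component of the graph on $K_k$ in which two facets are
adjacent if they share a ridge. Following~\cite{EidiMukherjee}, a component $C$ is
\emph{disorientable} if there is a vector $y_C$, equal to $\pm1$ on $C$ and to $0$ elsewhere,
whose restriction to every star $\St(\rho)\subseteq C$ is $\pm b_\rho$. Such a vector is unique
up to sign. The complex is disorientable if all its components are.

We use two standard facts; see~\cite{HornJohnson}.

\begin{lemma}\label{lem:standard}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.6em]
\item\label{it:fan} \textup{(Ky Fan~\cite{Fan}.)} For a real symmetric matrix $A$, the maximum
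and the minimum of $\tr(\Pi A)$ over orthogonal projections $\Pi$ of rank $r$ are the sums of
the $r$ largest and of the $r$ smallest eigenvalues of $A$.
\item\label{it:delete} If $B'$ is a submatrix of a real matrix $B$, then
$\lambda_i(B'B'^{\T})\le\lambda_i(BB^{\T})$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:twoproj}
Let $\Pi$ and $P$ be the orthogonal projections onto subspaces $W$ and $U$. Then
$\tr(\Pi P)\le\dim U$, with equality if and only if $U\subseteq W$. The same holds with $U$ and
$W$ interchanged.
\end{lemma}

\begin{proof}
For an orthonormal basis $(u_i)$ of $U$ we have $\tr(\Pi P)=\sum_i\|\Pi u_i\|^2$. Each term is at
most one, and equals one exactly when $u_i\in W$.
\end{proof}

\section{Flag complexes in the top dimension}\label{sec:top}

\begin{definition}[Triangle-free links]
We say that $K$ has \emph{triangle-free links} if no set of $k+2$ vertices contains three facets.
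\end{definition}

Three facets on $k+2$ vertices have the form $\eta\cup\{a,b\}$, $\eta\cup\{a,c\}$,
$\eta\cup\{b,c\}$. The condition therefore says that the link of each $(k-2)$-face $\eta$ is a
triangle-free graph.

\begin{lemma}\label{lem:classes}
The complex $K$ has triangle-free links in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.6em]
\item The $1$-skeleton of $K$ has no clique on $k+2$ vertices. This includes the cases in which
$K$ is flag or $(k+1)$-partite.
\item $K$ is disorientable.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that three facets lie in a set $\Omega$ of $k+2$ vertices. Only two of the
$(k+1)$-subsets of $\Omega$ fail to contain a given pair of its vertices. So every pair lies in
one of the three facets, and $\Omega$ is a clique. This proves~(a). Further, the incidence
products of the three pairs of facets multiply to $-1$, whatever the
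orientations~\cite[Lemma~2.7]{Gupta}. In a disorientable component all incidence products can
be made equal to $1$, which proves~(b).
\end{proof}

\subsection{A decomposition into projections}

For a vertex $v$ define
\[
  P_v=\sum_{\rho\in\Lk(v)}\frac{b_\rho b_\rho^{\T}}{d(\rho)},
  \qquad
  U_v=\spn\{b_\rho:\rho\in\Lk(v)\}.
\]

\begin{proposition}\label{prop:decomp}
One always has $M(K)=\sum_vP_v$. If $K$ has triangle-free links, then for each $v$ the stars
$\St(\rho)$ with $\rho\in\Lk(v)$ are pairwise disjoint, $P_v$ is the orthogonal projection onto
$U_v$, and $\dim U_v=\deg(v)$.
\end{proposition}

\begin{proof}
A ridge $\rho$ lies in $d(\rho)$ of the sets $\Lk(v)$, and $b_\rho=0$ if $d(\rho)=0$. Hence
$\sum_vP_v=\sum_\rho b_\rho b_\rho^{\T}=M(K)$.

Suppose that distinct ridges $\rho,\rho'\in\Lk(v)$ lie in a common facet $F$. Then
$F=\rho\cup\rho'$, so $v\notin F$. The facets $F$, $\rho\cup\{v\}$ and $\rho'\cup\{v\}$ are
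distinct and lie in $F\cup\{v\}$, which is excluded when the links are triangle-free. In that
case the $\deg(v)$ unit vectors $b_\rho/\sqrt{d(\rho)}$ with $\rho\in\Lk(v)$ have disjoint
supports. They form an orthonormal basis of $U_v$, and the assertion follows.
\end{proof}

\begin{theorem}\label{thm:main}
Let $K$ be a $k$-dimensional complex with triangle-free links, for instance a $k$-dimensional
flag complex. Then $s_r(K)\le D_r(K)$ for every $r\ge1$. That is, the spectrum of
$\Lup_{k-1}(K)$ is majorized by the conjugate vertex-degree partition.
\end{theorem}

\begin{proof}
For $r\ge m$ both sides equal $(k+1)m$. Let $r<m$ and let $\Pi$ be an orthogonal projection of
rank $r$ on $\R^{K_k}$. By Proposition~\ref{prop:decomp} and Lemma~\ref{lem:twoproj},
\begin{equation}\label{eq:chain}
  \tr\bigl(\Pi M(K)\bigr)=\sum_v\tr(\Pi P_v)\le\sum_v\min\{\deg(v),r\}.
\end{equation}
Now take the maximum over $\Pi$ and use Lemma~\ref{lem:standard}\ref{it:fan}.
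\end{proof}

\begin{corollary}\label{cor:cliquefree}
If $G$ has clique number $k+1$, then $\Cl_k(G)$ satisfies~\eqref{eq:DR}. In particular, the
spectrum of the curl-curl operator of a $K_4$-free graph is majorized by the conjugate of its
triangle-degree sequence.
\end{corollary}

\subsection{Equality at a single index}

Let $Q$ be a set of vertices. A component $C$ \emph{dominates} $Q$ if, for every $F\in C$ and
every $v\in Q$, some ridge of $F$ belongs to $\Lk(v)$.

\begin{theorem}\label{thm:equality}
Let $K$ have triangle-free links, let $r\ge1$, and put $Q=\{v:\deg(v)>r\}$. Then
$s_r(K)=D_r(K)$ if and only if at least one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em,itemsep=0.3em]
\item\label{it:cone} Every facet contains $Q$, and at most $r$ eigenvalues of $M(K)$ exceed
$|Q|$.
\item\label{it:books} There are $r$ distinct disorientable components that dominate $Q$, such
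that every facet not contained in $Q$ belongs to one of them having the form $\St(\rho)$ with
$\rho\subseteq Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $r\ge m$, then $Q=\varnothing$, and both the equality and~\ref{it:cone} hold. Let $r<m$.
By~\eqref{eq:chain} and Lemma~\ref{lem:twoproj}, equality holds if and only if some
$r$-dimensional subspace $W$ satisfies
\begin{equation}\label{eq:sandwich}
  U_u\subseteq W\quad(u\notin Q),\qquad W\subseteq U_v\quad(v\in Q).
\end{equation}

Suppose first that every facet contains $Q$. Then $P_v=I$ for $v\in Q$, so $M(K)\succeq|Q|I$,
and $D_r(K)=\tr M(K)-(m-r)|Q|$. Equality thus holds exactly when the $m-r$ smallest eigenvalues
of $M(K)$ are equal to $|Q|$. This is~\ref{it:cone}.

Next assume~\ref{it:books}, and let $W$ be spanned by the vectors $y_C$ of the $r$ components.
For $v\in Q$, each of these components is a disjoint union of stars of ridges in $\Lk(v)$, so
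$y_C\in U_v$. If $u\notin Q$ and $\rho\in\Lk(u)$, then $\rho$ is the only ridge of
$\rho\cup\{u\}$ that can be contained in $Q$. So $\St(\rho)$ is one of the $r$ components, and
$b_\rho\in W$. Hence~\eqref{eq:sandwich} holds.

It remains to derive~\ref{it:books} from~\eqref{eq:sandwich} when some facet does not contain
$Q$.

\begin{claim}\label{cl:outside}
Let $F$ be a facet, $u\in F\setminus Q$, $\rho=F\setminus\{u\}$ and $v\in Q$. If $v\notin F$,
then $\rho\in\Lk(v)$. If $v\in F$, then $d(F'\setminus\{v\})=1$ for all $F'\in\St(\rho)$.
\end{claim}

\begin{claimproof}
We have $b_\rho\in U_u\subseteq U_v$, so $\St(\rho)$ is a union of stars $\St(\rho')$ with
$\rho'\in\Lk(v)$. Suppose that $\rho\notin\Lk(v)$. Each such $\rho'$ then differs from $\rho$,
so its star consists of the single facet $\rho'\cup\{v\}$. Thus every $F'\in\St(\rho)$ contains
$v$ and satisfies $d(F'\setminus\{v\})=1$. This is impossible if $v\notin F$. If $v\in F$, then
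$v\in\rho$, so indeed $\rho\notin\Lk(v)$.
\end{claimproof}

By Proposition~\ref{prop:decomp}, a facet has at most one ridge in $\Lk(v)$. So
Claim~\ref{cl:outside} shows that a facet which misses a vertex of $Q$ has at most one vertex
outside $Q$. Such a facet exists, and therefore $|Q|\ge k+1$. It follows that every facet
$F\not\subseteq Q$ misses a vertex $v\in Q$, and so $F=\rho\cup\{u\}$ with $\rho\subseteq Q$ and
$\rho\in\Lk(v)$. By the second part of the claim, all ridges other than $\rho$ of the facets in
$\St(\rho)$ have degree one. Hence $\St(\rho)$ is a component; call such components
\emph{outer}.

Every ridge of degree at least two belongs to $\Lk(v)$ for some $v\in Q$. This is clear for a
ridge of a facet contained in $Q$, and we have just shown it for the other facets. Consequently
each $y\in W$ restricts to a multiple of $b_\rho$ on every star $\St(\rho)$. If $y$ is not
identically zero on a component $C$, then $C$ is disorientable and $y$ is a nonzero multiple of
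$y_C$ there. Moreover $C$ dominates $Q$, because $y\in U_v$ vanishes on the facets having no
ridge in $\Lk(v)$.

Thus $W$ lies in the span of the vectors $y_C$ of the disorientable components that dominate
$Q$, and there are at least $r$ such components. For an outer component $\St(\rho)$ we have
$b_\rho\in W$. So the outer components are among them, and number at most $r$. Any choice of $r$
such components that includes the outer ones satisfies~\ref{it:books}.
\end{proof}

\begin{remark}
If $K$ has one component and $r\ge2$, only case~\ref{it:cone} can occur. If in addition no vertex
lies in all facets, then $s_r(K)<D_r(K)$ for $2\le r<\operatorname{rank}B_k$. This applies to
every flag triangulation of a closed connected manifold.
\end{remark}

\section{Failure one dimension below the top}\label{sec:below}

The counterexamples have two adjacent vertices of very large degree. We first study the
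quadratic form that describes the facets through two such vertices. It is used again in
Section~\ref{sec:triangles}.

\subsection{The two-apex matrix}

\begin{definition}[Two-apex matrix]\label{def:twoapex}
Let $Z\in\R^{e\times c}$ and $E_i\in\R^{h_i\times c}$ for $i=1,2$. The \emph{two-apex matrix}
$T=T(Z,E_1,E_2)$ is the symmetric matrix of the quadratic form
\begin{equation}\label{eq:form}
  \|x_1-x_2\|^2+\sum_{i=1}^2\bigl(\|y-Zx_i\|^2+\|z_i-E_ix_i\|^2\bigr)
\end{equation}
in the variables $x_1,x_2\in\R^c$, $y\in\R^e$ and $z_i\in\R^{h_i}$. Put
$A_i=Z^{\T}Z+E_i^{\T}E_i$. The associated \emph{reduced matrix} $R$ is given by
\begin{equation}\label{eq:R}
  R(x_1,x_2,z_1,z_2)=
  \bigl(-A_1x_1-E_2^{\T}z_2,\ -A_2x_2-E_1^{\T}z_1,\ z_1+E_1x_1,\ z_2+E_2x_2\bigr).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:reduce}
One has
\[
  (\lambda-2)^c\det(\lambda I-T)=\lambda^c(\lambda-2)^e\det\bigl((\lambda-2)I+R\bigr).
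\]
In particular, all eigenvalues of $R$ are real.
\end{lemma}

\begin{proof}
Write $\xi=(x_1,x_2,y,z_1,z_2)$ and let $\{i,j\}=\{1,2\}$. The $x_i$-, $y$- and $z_i$-components
of $T\xi$ are
\[
  x_i-x_j+A_ix_i-Z^{\T}y-E_i^{\T}z_i,\qquad 2y-Z(x_1+x_2),\qquad z_i-E_ix_i .
\]
Define linear maps
\[
  \kappa(\xi)=x_1+x_2+Z^{\T}y+E_1^{\T}z_1+E_2^{\T}z_2,\qquad \iota(x)=(x,x,0,0,0).
\]
The form~\eqref{eq:form} is positive semidefinite and vanishes at
$\kappa^{\T}x=(x,x,Zx,E_1x,E_2x)$, so $\kappa T=0$. Also $\kappa\iota=2I_c$. Hence $T$ and
$T'=T+\iota\kappa$ preserve $\ker\kappa$ and agree on it, while on the $c$-dimensional quotient
they act as $0$ and $2I$. Therefore
\[
  (\lambda-2)^c\det(\lambda I-T)=\lambda^c\det(\lambda I-T').
\]
The $x_i$-component of $T'\xi$ is $2x_i+A_ix_i+E_j^{\T}z_j$, and its other components are those
of $T\xi$. So $T'$ acts as $2I$ on the $y$-coordinates, and as $2I-R$ on the quotient by them.
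This gives the identity. The last assertion holds because $T$ is symmetric.
\end{proof}

Let $Z_0$ be the $9\times3$ matrix with one row $(1,1,1)$, four rows $(1,0,0)$ and four rows
$(0,1,0)$. Let
\[
  T_0=T\bigl(Z_0,\ (1,0,0),\ (0,1,0)\bigr),
\]
a matrix of order $17$.

\begin{proposition}\label{prop:gadget}
The matrix $T_0$ has five orthonormal eigenvectors whose eigenvalues sum to $2-\delta$, where
$\delta>2.6\cdot10^{-5}$.
\end{proposition}

\begin{proof}
For $s>0$ the matrix
\[
  sI+A_1=\begin{pmatrix}s+6&1&1\\1&s+5&1\\1&1&s+1\end{pmatrix}
\]
has determinant $p(s)=s^3+12s^2+38s+20$. The $(1,2)$-entry of its inverse is $-\theta(s)$, where
\[
  \theta(s)=\frac{s}{p(s)},\qquad \theta'(s)=\frac{20-12s^2-2s^3}{p(s)^2}.
\]
The matrix $A_2$ is obtained from $A_1$ by exchanging the first two coordinates. Take $z_1=1$,
$z_2=\pm1$ and
\[
  x_1=-z_2(sI+A_1)^{-1}\e_2,\qquad x_2=-z_1(sI+A_2)^{-1}\e_1 .
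\]
Then $E_1x_1=\theta(s)z_2$ and $E_2x_2=\theta(s)z_1$, so~\eqref{eq:R} gives
\[
  R(x_1,x_2,z_1,z_2)=\bigl(sx_1,\ sx_2,\ (1\pm\theta(s))z_1,\ (1\pm\theta(s))z_2\bigr).
\]
Thus every positive solution of $s=1\pm\theta(s)$ is an eigenvalue of $R$.

On the interval $[0.98,1.02]$ we have $69<p(s)<73$ and $20-12s^2-2s^3>5.39$. Hence on this
interval
\[
  0.013<\theta(s)<0.02,\qquad \theta'(s)>10^{-3}.
\]
By the intermediate value theorem there are $s_-\in(0.98,1)$ and $s_+\in(1,1.02)$ with
$s_\pm=1\pm\theta(s_\pm)$. They satisfy $s_+-s_-=\theta(s_+)+\theta(s_-)>0.026$, and therefore
\[
  \delta:=s_++s_--2=\theta(s_+)-\theta(s_-)>2.6\cdot10^{-5}.
\]
By Lemma~\ref{lem:reduce} with $c=3$, the spectrum of $T_0$ contains $0,0,0,2-s_+,2-s_-$. These
five numbers sum to $2-\delta$.
\end{proof}

\subsection{The graphs}

We now realize many copies of $T_0$ inside a clique complex, in such a way that the remaining
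faces are negligible. For this we need a graph with many more edges than vertices in which every
edge lies in exactly one triangle. Such graphs are familiar from the work of Ruzsa and
Szemer\'edi~\cite{RuzsaSzemeredi}. The axis-parallel lines of a grid give an elementary example.

\begin{definition}\label{def:graph}
For $n\ge2$, a \emph{line of direction $j$} is a subset of $\{1,\dots,n\}^3$ obtained by fixing
the two coordinates other than the $j$th. The graph $H_n$ has the following vertices: the $3n^2$
lines, two \emph{apexes} $p_1,p_2$, and, for each $j\in\{1,2\}$, five \emph{hubs}
$u_j,w_{j,1},\dots,w_{j,4}$ of \emph{type $j$}. Its edges are as follows.
\begin{itemize}[leftmargin=1.6em,itemsep=0.2em]
\item Two distinct lines are adjacent if they meet.
\item The apexes are adjacent to each other and to all lines.
\item A hub of type $j$ is adjacent to all lines whose direction is not $j$.
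\item The hub $u_j$ is adjacent to $p_j$, and each $w_{j,a}$ is adjacent to both apexes.
\end{itemize}
For $k\ge3$, let $G_{k,n}$ be the join of $H_n$ with $k-3$ independent sets $I_1,\dots,I_{k-3}$,
each of size $n$. In particular $G_{3,n}=H_n$.
\end{definition}

Give colour $j$ to the lines of direction $j$ and to the hubs of type $j$, and give a new colour
to each apex and to each set $I_i$. This is a proper colouring of $G_{k,n}$ with $k+2$ colours.
The apexes, three concurrent lines and one vertex from each $I_i$ form a clique. So the clique
number and the chromatic number are both $k+2$.

\begin{theorem}\label{thm:counter}
Fix $k\ge3$. Let $n$ be sufficiently large, and let $K=\Cl_k(G_{k,n})$ have $m$ facets and vertex
degrees $a_1\ge a_2\ge\cdots$. Then there is an index $r\ge a_3$ such that
\[
  s_r(K)\ \ge\ D_r(K)+10^{-6}m\ \ge\ \Bigl(1+\frac{10^{-6}}{k+1}\Bigr)D_r(K).
\]
\end{theorem}

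\begin{proof}
Implied constants depend only on $k$. The lines in a clique have distinct directions, and three
pairwise intersecting lines pass through one point. Call a clique \emph{regular} if it contains
at least two lines and meets every $I_i$. Its \emph{site} consists of the common point of its
lines and of its vertices in $I_1,\dots,I_{k-3}$. There are $n^k$ sites. A clique containing a
regular clique is regular and has the same site.

The graph $H_n$ has $O(n^3)$ cliques, of which $O(n^2)$ contain at most one line. A clique of
$G_{k,n}$ that is not regular either misses some $I_i$ or contains at most one line. So there are
only $O(n^{k-1})$ such cliques.

\begin{claim}\label{cl:site}
Each site has $17$ regular ridges and $23$ regular facets. Each apex lies in $13$ of these
facets, and each hub in at most two. For suitable orientations, the principal submatrix of
$\Lup_{k-1}(K)$ on the regular ridges is a direct sum of $n^k$ copies of $T_0$.
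\end{claim}

\begin{claimproof}
Regular ridges with different sites lie in no common facet, so the submatrix is a direct sum
over the sites. Fix a site, with lines $\ell_1,\ell_2,\ell_3$ of directions $1,2,3$. In each
oriented face we list its vertices from $I_1,\dots,I_{k-3}$ last, and omit them from the
notation. Put
\[
  \eps_1=[\ell_2,\ell_3],\qquad \eps_2=[\ell_3,\ell_1],\qquad \eps_3=[\ell_1,\ell_2],
  \qquad \tau=[\ell_1,\ell_2,\ell_3].
\]
No two hubs are adjacent, and a hub of type $j$ is not adjacent to $\ell_j$. The regular ridges
at this site are therefore
\[
  [p_i,\eps_j]\quad(i\le2,\ j\le3),\qquad \tau,\qquad
  [w_{j,a},\eps_j]\quad(j\le2,\ a\le4),\qquad [u_j,\eps_j]\quad(j\le2).
\]
There are $6+1+8+2=17$ of them. The regular facets, with their boundaries modulo the faces that
are not regular, are
\begin{align*}
  \partial[p_1,p_2,\eps_j]&\equiv[p_2,\eps_j]-[p_1,\eps_j] &&(j\le3),\\
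  \partial[p_i,\tau]&\equiv\tau-[p_i,\eps_1]-[p_i,\eps_2]-[p_i,\eps_3] &&(i\le2),\\
  \partial[p_i,w_{j,a},\eps_j]&\equiv[w_{j,a},\eps_j]-[p_i,\eps_j] &&(i,j\le2,\ a\le4),\\
  \partial[p_j,u_j,\eps_j]&\equiv[u_j,\eps_j]-[p_j,\eps_j] &&(j\le2).
\end{align*}
There are $3+2+16+2=23$ of them. Of these, $3+1+8+1=13$ contain a given apex, and at most two
contain a given hub.

Let $\xi$ be a vector supported on the $17$ ridges. Denote its values on $[p_i,\eps_j]$ by
$x_i(j)$, its values on $\tau$ and on the eight ridges $[w_{j,a},\eps_j]$ by $y\in\R^9$, and its
value on $[u_j,\eps_j]$ by $z_j$. The displayed boundaries show that $\|B_k^{\T}\xi\|^2$ is the
form~\eqref{eq:form} that defines $T_0$.
\end{claimproof}

It follows that $m=23n^k+O(n^{k-1})$. Put
\[
  r=|K_{k-1}|-5n^k=12n^k+O(n^{k-1}).
\]
A line or a vertex of some $I_i$ occurs in regular facets of at most $n^{k-1}$ sites. So every
vertex other than the apexes has degree at most $2n^k+O(n^{k-1})$, and $r\ge a_3$ for large $n$.

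Place the five vectors of Proposition~\ref{prop:gadget} at every site. This gives $5n^k$
orthonormal vectors on which the quadratic form of $\Lup_{k-1}(K)$ has total value
$(2-\delta)n^k$. By Lemma~\ref{lem:standard}\ref{it:fan}, the $5n^k$ smallest eigenvalues have
at most this sum. Hence
\[
  s_r(K)\ \ge\ (k+1)m-(2-\delta)n^k .
\]
On the other hand, $\deg(p_1)+\deg(p_2)\ge26n^k$, and so
\[
  D_r(K)\ \le\ 2r+\sum_{v\ne p_1,p_2}\deg(v)\ \le\ (k+1)m-2n^k+O(n^{k-1}).
\]
Therefore $s_r(K)-D_r(K)\ge\delta n^k-O(n^{k-1})$. As $\delta>2.6\cdot10^{-5}$, this exceeds
$10^{-6}m$ for large $n$. The second inequality of the theorem follows from $D_r(K)\le(k+1)m$.
\end{proof}

Together with Corollary~\ref{cor:cliquefree}, this gives an exact threshold.

\begin{corollary}
Let $k\ge3$ and $\omega\ge k+1$. Then~\eqref{eq:DR} holds for all $k$-dimensional complexes
$\Cl_k(G)$ with $G$ of clique number at most $\omega$ if and only if $\omega=k+1$. The same is
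true with the chromatic number in place of the clique number.
\end{corollary}

\section{The triangles of an arbitrary graph}\label{sec:triangles}

The matrix $Z_0$ has a row with three nonzero entries. When $k=2$, the role of $Z$ is played by
the incidence matrix of a graph, and the columns of the reduced matrix then sum to zero. The next
lemma shows that this rules out the effect seen in Proposition~\ref{prop:gadget}. Its proof uses
a basis of maximal determinant, as in Auerbach's lemma on normed spaces.

\begin{lemma}\label{lem:rowsum}
Let $N$ be a real square matrix with real spectrum, given by
\[
  (Nf)(i)=\sum_{j\ne i}c_{ij}\bigl(f(i)-f(j)\bigr).
\]
Then the sum of the positive eigenvalues of $N$ is at most $\sum_{i\ne j}\max\{c_{ij},0\}$.
\end{lemma}

\begin{proof}
Let $W$ be the sum of the generalized eigenspaces of the positive eigenvalues. We may assume that
$d=\dim W\ge1$. Let the columns of $X$ form a basis of $W$, and write $NX=X\Lambda$. We must bound
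$\tr\Lambda$.

Since $N\ones=0$, the space $W$ contains no nonzero constant vector. So the differences of the
rows of $X$ span $\R^d$. Among all matrices $B$ with $d$ columns of the form $\e_a-\e_b$, choose
one that maximizes $|\det(B^{\T}X)|$. The maximum is positive, so the pairs $ab$ are the edges of
a forest on the index set. Put $\Pi=X(B^{\T}X)^{-1}B^{\T}$. Then
\[
  \tr\Lambda=\tr(N\Pi)=\sum_{i\ne j}c_{ij}\,(\Pi_{ii}-\Pi_{ji}).
\]
It suffices to show that $0\le\Pi_{ii}-\Pi_{ji}\le1$ for all $i,j$.

Fix $i$ and put $g=\Pi\e_i$, so that $g\in W$ and $B^{\T}g=B^{\T}\e_i$. If $i$ is isolated in the
forest, then $g=0$. Otherwise replace the tree containing $i$ by a tree on the same vertex set in
which $i$ is a leaf, with neighbour $i'$. The edge vectors of the two trees generate the same
lattice. So $B$ is multiplied on the right by a matrix of determinant $\pm1$, and neither
$|\det(B^{\T}X)|$ nor $\Pi$ changes.

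Now $g(i)-g(i')=1$, and $g$ takes equal values at the ends of every other edge of the forest. By
Cramer's rule, replacing the column $\e_i-\e_{i'}$ of $B$ by $\e_a-\e_b$ multiplies
$\det(B^{\T}X)$ by $g(a)-g(b)$. Maximality gives $|g(a)-g(b)|\le1$ for all $a,b$. Hence
\[
  g(i)-1\ \le\ g(j)\ \le\ g(i')+1=g(i)
\]
for every $j$, as required.
\end{proof}

\begin{remark}
Let $G$ be a graph, let $Q$ be a set of $t$ vertices, and apply the lemma to
$N=L(G)+\ones\ones_Q^{\T}-tI$. Here $c_{ij}=1$ if $j\notin Q$ is adjacent to $i$, and
$c_{ij}\le0$ otherwise. We obtain
$\sum_i\max\{\lambda_i(L(G))-t,0\}\le\sum_{v\notin Q}\deg(v)$, which is an equivalent form of
Bai's theorem~\cite{Bai}; see~\cite[Section~4]{KothariTudose}.
\end{remark}

For a positive semidefinite matrix $A$ and $t\ge0$, put
$\varphi_t(A)=\sum_i\min\{\lambda_i(A),t\}$.

\begin{proposition}\label{prop:leveltwo}
Let $K=\Cl_2(G)$, and let $p_1,p_2$ be distinct vertices of $G$. Then
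\[
  \varphi_2\bigl(\Lup_1(K)\bigr)\ \ge\ \deg(p_1)+\deg(p_2),
\]
where the degrees count triangles.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:standard}\ref{it:delete}, it suffices to prove the bound for $B'B'^{\T}$,
where $B'$ is a submatrix of $B_2$. We keep only the columns of the triangles that contain $p_1$
or $p_2$.

Suppose that $p_1$ and $p_2$ are not adjacent. Keep only the rows of the edges that avoid both.
Each column then has exactly one nonzero entry, and each row has at most two. So $B'B'^{\T}$ is
diagonal, with entries at most $2$ and trace $\deg(p_1)+\deg(p_2)$, and the bound follows.

Suppose now that $p_1$ and $p_2$ are adjacent. Let $C$ be the set of their common neighbours, and
let $V_i$ be the set of neighbours of $p_i$ outside $C\cup\{p_1,p_2\}$. Put $c=|C|$, let $e$ be
the number of edges inside $C$, let $h_i$ be the number of edges between $V_i$ and $C$, and put
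$h=h_1+h_2$. Let $e'$ be the total number of edges inside $V_1$ and inside $V_2$. Since every
triangle of $G$ is a facet,
\begin{equation}\label{eq:count}
  \deg(p_1)+\deg(p_2)=2c+2e+h+e' .
\end{equation}

Delete the row $p_1p_2$, the rows $p_iu$ with $u\in V_i$, and all zero rows. For $v,v'\in C$ and
$u,u'\in V_i$, the remaining columns are
\begin{align*}
  \partial[p_1,p_2,v]&\equiv[p_2,v]-[p_1,v], &
  \partial[p_i,v,v']&\equiv[v,v']-[p_i,v']+[p_i,v],\\
  \partial[p_i,u,v]&\equiv[u,v]-[p_i,v], &
  \partial[p_i,u,u']&\equiv[u,u'] .
\end{align*}
Hence $B'B'^{\T}=T\oplus I_{e'}$ with $T=T(Z,E_1,E_2)$. Here $Z$ has a row
$(\e_{v'}-\e_v)^{\T}$ for each edge $vv'$ inside $C$, and $E_i$ has a row $\e_v^{\T}$ for each
edge $uv$ with $u\in V_i$ and $v\in C$.

Let $\sigma$ be the sum of the positive eigenvalues of the reduced matrix $R$, which has order
$2c+h$. Summing $\min\{\lambda,2\}$ over the roots of the two sides in Lemma~\ref{lem:reduce}
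gives
\[
  2c+\varphi_2(T)=2e+2(2c+h)-\sigma .
\]
Thus $\varphi_2(B'B'^{\T})=2c+2e+2h+e'-\sigma$. By~\eqref{eq:count}, it remains to prove that
$\sigma\le h$.

Index the coordinates of $x_i$ by the edges $p_iv$, and those of $z_i$ by the edges $uv$ with
$u\in V_i$. Transposing~\eqref{eq:R} gives
\begin{align*}
  (R^{\T}f)(p_iv)&=-\sum_{\substack{v'\in C\\ v'\sim v}}\bigl(f(p_iv)-f(p_iv')\bigr)
                   -\sum_{\substack{u\in V_i\\ u\sim v}}\bigl(f(p_iv)-f(uv)\bigr),\\
  (R^{\T}f)(uv)&=f(uv)-f(p_{3-i}v)\qquad(u\in V_i).
\end{align*}
So $R^{\T}$ has the form required in Lemma~\ref{lem:rowsum}, and its spectrum is real by
Lemma~\ref{lem:reduce}. Exactly $h$ of its coefficients are positive, and they equal one.
Therefore $\sigma\le h$.
\end{proof}

\begin{theorem}\label{thm:triangles}
Let $G$ be a graph containing a triangle, and let $K=\Cl_2(G)$ have vertex degrees
$a_1\ge a_2\ge\cdots$. Then $s_r(K)\le D_r(K)$ for every $r\ge a_3$.
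\end{theorem}

\begin{proof}
Put $L=\Lup_1(K)$, and let $t\le2$ be the number of vertices of degree greater than $r$. Then
\[
  D_r(K)=rt+3m-(a_1+\dots+a_t),
\]
while
\[
  s_r(K)\ \le\ rt+\sum_i\max\{\lambda_i(L)-t,0\}=rt+3m-\varphi_t(L).
\]
It is therefore enough to show that $\varphi_t(L)\ge a_1+\dots+a_t$. For $t=0$ there is nothing
to prove. For $t=1$, let $v$ have degree $a_1$. The rows in $\Lk(v)$ and the columns of the
triangles through $v$ form a signed permutation matrix of order $a_1$. So $\lambda_{a_1}(L)\ge1$
by Lemma~\ref{lem:standard}\ref{it:delete}. The case $t=2$ is Proposition~\ref{prop:leveltwo}.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:leveltwo} is specific to two apexes. With three apexes there
are triangles containing two of them whose third vertex is not adjacent to the remaining apex,
and we do not know how to bring the resulting matrix into the form of Lemma~\ref{lem:rowsum}. By
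Corollary~\ref{cor:cliquefree}, Theorem~\ref{thm:triangles} and~\cite{Huang}, a graph violating
the curl-curl majorization of~\cite{HanLuWang} must contain $K_4$, and the violation must occur
at an index $5\le r<a_3$.
\end{remark}

\end{document}
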